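\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Met}{\mathrm{Met}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Hermitian perturbations of K\"ahler monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Scala: near a K\"ahler metric admitting no reducible monopoles, the unperturbed Seiberg-Witten moduli space is smooth of the expected dimension for a generic hermitian metric, and also for a generic riemannian one. The proof rests on the conformal covariance of the Dirac operator and on the vanishing of exact self-dual forms.
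\end{abstract}

\section*{Introduction}

Fix a $Spin^c$-structure on a closed connected oriented riemannian $4$-manifold $(M,g)$, with spinor bundle $W=W_+\oplus W_-$, Clifford multiplication $\rho$, determinant line bundle $L$ and fundamental class $c=c_1(L)$. A \emph{monopole} consists of a unitary connection $A$ on $L$ and a section $\psi$ of $W_+$ satisfying
\begin{equation}\tag{$SW$}
D_A\psi=0,\qquad \rho(F_A^+)=q(\psi):=[\psi^*\otimes\psi]_0 .
\end{equation}
It is \emph{irreducible} if $\psi\not\equiv0$, and \emph{regular} if in addition the linearized equations are surjective. When all monopoles are regular, their moduli space is a compact smooth manifold, possibly empty, of the expected dimension $\frac14(c^2-2e(M)-3\,\mathrm{sign}(M))$.

Regularity is normally obtained by adding a generic self-dual form to the second equation \cite{KM}. The Freed-Uhlenbeck theorem for instantons \cite{FU} suggests that it might be enough to move the metric. This was asserted by Eichhorn and Friedrich \cite{EF}. Scala \cite{Scala} found gaps in their argument, and proved the assertion in a neighbourhood of a K\"ahler metric. At the K\"ahler metric itself monopoles can be obstructed; the obstruction spaces were computed by Friedman and Morgan \cite{FM}.

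Scala derives the Bourguignon-Gauduchon formula \cite{BG} for the variation of the Dirac operator in an arbitrary direction, and computes the formal adjoint of the full linearization. He then splits the resulting tensor equation by complex type, solves the system with the K\"ahler identities, and concludes by the Sard-Smale theorem. The purpose of this article is to prove his theorem without these steps.

The idea is the following. The spinor of a K\"ahler monopole is a holomorphic section of a line bundle. On such a spinor, the Dirac operator of a hermitian metric sees only the Lee form and the volume form. As a result, if the K\"ahler form $\omega$ moves in the direction of an anti-self-dual form $\eta$, the effect on the Dirac equation is cancelled by moving $A$ in the direction $\frac i2d^*\eta$. What is left is the perturbation $\frac i2d^+d^*\eta$ of the curvature equation, up to a multiple of $\omega$ which conformal changes take care of. So \emph{hermitian perturbations imitate the usual perturbations by self-dual forms}, and Stokes' theorem shows that there are enough of them.

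From the literature we use the standard analysis of the moduli space and Witten's description of K\"ahler monopoles, as \cite{Scala} does, together with conformal covariance. The formula involving the Lee form is a special case of one due to Gauduchon \cite{Gau}; we prove the case we need. We obtain the following statement, which contains \cite[Theorem 5.1.2]{Scala}. Here $\Met(M)$ is the space of smooth metrics with the $C^\infty$ topology, and $H_J(M)$ is the subspace of hermitian ones.

\begin{main}
Let $(M,g,J)$ be a compact connected K\"ahler surface with K\"ahler form $\omega$, and let $c$ be a fundamental class with $c\cdot[\omega]\neq0$. There are an open neighbourhood $U$ of $g$ in $\Met(M)$ and an open subset $U'\subseteq U$ such that:
\begin{enumerate}
\item[(a)] $U'$ is dense in $U$, and $U'\cap H_J(M)$ is dense in $U\cap H_J(M)$;
\item[(b)] for every $h\in U'$ and every $Spin^c$-structure of class $c$ compatible with $h$, all monopoles are regular. In particular the moduli space is smooth of the expected dimension.
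\end{enumerate}
\end{main}

For the canonical $Spin^c$-structure twisted by a line bundle $N$ we have $c=c_1(M)+2c_1(N)$, and the hypothesis is Scala's condition $2\deg N-\deg K_M\neq0$.

\section{$Spin^c$-structures and changes of metric}

In this section we write the equations for all metrics on a single spinor bundle.

\subsection{A common spinor bundle}

Let $(W,\rho)$ be a $Spin^c$-structure for $g$, with the convention $\rho(x)^2=-|x|^2$. Given another metric $h$, let $b_h$ be the unique positive $g$-symmetric automorphism of $T^*M$ which is an isometry from $h$ to $g$. As in \cite{BG,Scala}, we put $\rho_h=\rho\circ b_h$, so that $(W,\rho_h)$ is a $Spin^c$-structure for $h$. This construction is invertible. It therefore gives a bijection, preserving $c$, between the isomorphism classes of $Spin^c$-structures for $g$ and for $h$. Those with a given $c$ are finite in number, since they differ by $2$-torsion elements of $H^2(M,\mathbb Z)$.

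Let $D^h_A$ be the Dirac operator of $(W,\rho_h)$. For an imaginary $1$-form $a$ we have $D^h_{A+a}=D^h_A+\frac12\rho_h(a)$. For a real function $f$ we have $\rho_{e^{2f}h}=e^{-f}\rho_h$ on $1$-forms, and the conformal covariance of the Dirac operator (\cite{Hit}, \cite[Theorem II.5.24]{LM}) reads
\begin{equation}\label{conf}
D_A^{e^{2f}h}\psi=e^{-5f/2}D^h_A\big(e^{3f/2}\psi\big)=e^{-f}\Big(D^h_A\psi+\tfrac32\rho_h(df)\psi\Big).
\end{equation}

\subsection{The parametrized equations}

The monopoles for $h$ are the zeros $x=(A,\psi)$ of
\[
\F(x,h)=\big(D^h_A\psi,\ \rho_h(F_A^{+,h})-q(\psi)\big),
\]
a section of the fixed bundle $W_-\oplus i\mathfrak{su}(W_+)$. We write $\F'$ for the differential of $\F$, and $\ell$ for its restriction to the $x$-directions. At $h=g$,
\begin{equation}\label{lin}
\ell(a,\phi)=\Big(D_A\phi+\tfrac12\rho(a)\psi,\ \ \rho(d^+a)-[\psi^*\otimes\phi+\phi^*\otimes\psi]_0\Big).
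\end{equation}
We give $i\mathfrak{su}(W_+)$ the inner product $\tr(ST)$, and denote real $L^2$ products by $(\cdot,\cdot)$. Every section of this bundle is $\rho(i\sigma)$ for a unique real self-dual form $\sigma$. On $W_+$ we have $\rho(i\sigma)^2=2|\sigma|^2$, so this identification preserves orthogonality.

\section{From transversality to generic metrics}

The aim of this section is to reduce the Main Theorem to a linear statement at the metric $g$. The arguments are standard and make no use of the complex structure.

\subsection{Analytic preliminaries}\label{analysis}

Fix integers $r>k\geq3$. Let $\mc C$ be the space of pairs $(A,\psi)$ of class $L^2_k$, let $\mc G$ be the gauge group of class $L^2_{k+1}$, and let $\mc D$ be the space of $L^2_{k-1}$ sections of $W_-\oplus i\mathfrak{su}(W_+)$. The coefficients of the equations are smooth functions of the $1$-jet of $h$. Hence $\F$ is a smooth $\mc G$-equivariant map to $\mc D$, defined for $x\in\mc C$ and $h$ of class $C^r$. We use the following facts about smooth metrics \cite[Chapters 4--6]{Morgan}.

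\begin{enumerate}
\item[(F1)] Every monopole is gauge equivalent to a smooth one. At a smooth monopole, $\mc D=\im\ell\oplus\mc H$, where $\mc H$ is a finite dimensional space of smooth sections, $L^2$-orthogonal to $\im\ell$.
\item[(F2)] The action of $\mc G$ on irreducible pairs is free and has local slices, and the quotient is a second countable Hilbert manifold. At an irreducible monopole, the restriction of $\ell$ to the slice has the same image as $\ell$ and is Fredholm, with index the expected dimension.
\item[(F3)] If $h_n\to h$ in $\Met(M)$ and $x_n$ is a monopole for $h_n$, then a subsequence of $x_n$ converges in $\mc C$, after gauge transformations, to a monopole for $h$.
\end{enumerate}

The compactness statement (F3) is often given for a fixed metric, but its proof is uniform in the metric. The Weitzenb\"ock formula bounds $\sup|\psi_n|$, and hence $\sup|F_{A_n}^{+,h_n}|$, in terms of the scalar curvature of $h_n$. The elliptic estimates which then bound $x_n$ in Coulomb gauge hold with constants independent of $n$.

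\subsection{Finite dimensional families of metrics}

\begin{definition}
Let $V$ be a vector space of smooth symmetric $2$-tensors. A monopole $x$ for $h$ is \emph{$V$-regular} if it is irreducible and $\F'_{(x,h)}$ maps $T_x\mc C\oplus V$ onto $\mc D$. We denote by $U_V\subseteq\Met(M)$ the set of metrics all of whose monopoles are $V$-regular.
\end{definition}

Thus $U_0$ is the set of metrics all of whose monopoles are regular, and $U_V$ increases with $V$.

\begin{pps}\label{sard}
\begin{enumerate}
\item[(i)] If $g\in U_S$, then $g\in U_V$ for some finite dimensional $V\subseteq S$.
\item[(ii)] If $V$ is finite dimensional, then $U_V$ is open.
\item[(iii)] If $V$ is finite dimensional and $h\in U_V$, then $h+v\in U_0$ for almost every $v$ in the open set $P=\{v\in V: h+v\in U_V\}$.
\end{enumerate}
\end{pps}

\begin{proof}
For finite dimensional $V$, let $O_V$ be the set of $(x,h)$ such that $x$ is irreducible and $\F'$ maps $T_x\mc C\oplus V$ onto $\mc D$. It is $\mc G$-invariant. It is also open, because surjectivity is an open condition on bounded operators.

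(i) Since $\ell$ has finite dimensional cokernel, each monopole $x$ for $g$ satisfies $(x,g)\in O_{V_x}$ for some finite dimensional $V_x\subseteq S$. By (F3), finitely many of the sets $O_{V_x}$ cover the moduli space of $g$. Take for $V$ the sum of the corresponding $V_x$.

(ii) Suppose that $h_n\to h$ with $h_n\notin U_V$, and choose monopoles $x_n$ with $(x_n,h_n)\notin O_V$. Then (F3) gives a monopole $x$ for $h$ with $(x,h)\notin O_V$, so $h\notin U_V$.

(iii) By (F2) and the implicit function theorem,
\[
\mc M_P=\{(x,v)\in\mc C\times P:\ \F(x,h+v)=0\}/\mc G
\]
is a second countable smooth manifold of finite dimension. The projection $\mc M_P\to P$ is a submersion at $[x,v]$ exactly when $\F'(V)\subseteq\im\ell$. As $\im\ell+\F'(V)=\mc D$, this means that $\ell$ is onto. So the regular values are the $v$ with $h+v\in U_0$, and Sard's theorem applies.
\end{proof}

\section{Transversality at K\"ahler monopoles}

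From now on $(M,g,J)$ is a compact connected K\"ahler surface, and $S_J$ is the space of smooth $J$-invariant symmetric $2$-tensors. The space $H_J(M)$ is open in $S_J$.

\subsection{K\"ahler monopoles}\label{kahler}

We shall prove the following form of \cite[Theorem 5.1.1]{Scala}.

\begin{theorem}\label{transv}
For any $Spin^c$-structure, every irreducible monopole $x$ for the K\"ahler metric $g$ is $S_J$-regular. Consequently the moduli spaces parametrized by the hermitian metrics of class $C^r$, and by all metrics of class $C^r$, are smooth Banach manifolds near $[x,g]$.
\end{theorem}

The second sentence follows from the first by the implicit function theorem on a slice; the kernel of $\F'$ is complemented there because $\ell$ is Fredholm.

\begin{remark}
In \cite{Scala} the parameter is the $Spin^c$-structure itself, which varies in a bundle $\Xi$ over $\Met(M)$. The map $h\mapsto\rho_h$ gives a section of $\Xi$ through any prescribed point over $g$. A differential which is onto along a section is onto, so the conclusion also holds for that parametrization.
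\end{remark}

\begin{proof}[Proof of the Main Theorem, assuming Theorem \ref{transv}]
A reducible monopole for $g$ has $F_A^+=0$, which forces $c\cdot[\omega]=0$. So there are none, and $g\in U_{S_J}$ for each of the finitely many $Spin^c$-structures of class $c$. By Proposition \ref{sard}(i) there is a finite dimensional $V\subseteq S_J$ with $g\in U_V$ for all of them. Let $U$ and $U'$ be the intersections, over these structures, of the sets $U_V$ and of the sets $U_0$ respectively. They are open by (ii), and (b) holds by definition. If $h\in U$, then (iii) gives $h+v\in U'$ for almost every small $v\in V$. If $h$ is hermitian, so is $h+v$. This proves (a).
\end{proof}

We now recall the description of monopoles for $g$ (\cite{Witten}, \cite[Chapter 7]{Morgan}). Put $\omega=g(J\cdot,\cdot)$. The real anti-self-dual forms are the real $(1,1)$-forms $\eta$ with $\eta\wedge\omega=0$. Every $Spin^c$-structure is the canonical one twisted by a hermitian line bundle $N$:
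\[
W_+=N\oplus(\Lambda^{0,2}\otimes N),\qquad W_-=\Lambda^{0,1}\otimes N,\qquad L=\Lambda^{0,2}\otimes N^{2}.
\]
The two summands of $W_+$ are the eigenbundles of $\rho(i\omega)$ for the eigenvalues $2$ and $-2$. For a complex $1$-form $y$ and a section $\alpha$ of $N$,
\begin{equation}\label{cliff}
\rho(y)\alpha=\sqrt2\,y^{0,1}\otimes\alpha .
\end{equation}
Write $A=C_g\otimes B^{2}$, where $C_g$ is the Levi-Civita connection on $\Lambda^{0,2}$ and $B$ is a unitary connection on $N$. Then $D_A=\sqrt2(\dbar_B+\dbar_B^*)$; this identity is local and holds for any K\"ahler metric.

Witten showed that if $(A,\psi)$ is a monopole, then one of the two components of $\psi$ vanishes identically. Replacing $J$ by $-J$ changes neither the orientation, nor the equations, nor $S_J$, but it reverses $\omega$ and so exchanges the two summands of $W_+$. We may therefore assume that \emph{our irreducible monopole is smooth and $\psi$ is a section of $N$}. Then
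\begin{equation}\label{mono}
\dbar_B\psi=0,\qquad \rho(F_A^+)=q(\psi)=\tfrac14|\psi|^2\rho(i\omega).
\end{equation}
In particular $F_A$ has type $(1,1)$ and $\psi$ is a holomorphic section, so $\psi\neq0$ on a dense open set. We fix this monopole for the rest of the article.

\subsection{Variation of the Dirac operator}

For a hermitian metric $h$ put $\omega_h=h(J\cdot,\cdot)$. Define the \emph{Lee form} $\theta_h$ and the positive function $v_h$ by
\[
d\omega_h=\theta_h\wedge\omega_h,\qquad \omega_h^2=v_h\,\omega^2 .
\]
The first equation determines $\theta_h$, since $\wedge\,\omega_h:\Lambda^1\to\Lambda^3$ is an isomorphism. The isometry $b_h$ commutes with $J$, by uniqueness, so $\rho_h(\omega_h)=\rho(\omega)$. The next lemma is the special case of Gauduchon's formula \cite{Gau} that we need.

\begin{lemma}\label{lee}
For every hermitian metric $h$ we have $D^h_A\psi=\frac14\rho_h(\theta_h+d\log v_h)\psi$.
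\end{lemma}

\begin{proof}
Replacing $h$ by $e^{2f}h$ adds $2df$ to $\theta_h$ and $4df$ to $d\log v_h$. Since $\frac14(2+4)=\frac32$, formula (\ref{conf}) shows that the difference of the two sides gets multiplied by $e^{-f}$. To check the identity at a point $p$ we may thus choose $f$ with $2df=-\theta_h$ at $p$, and assume that $d\omega_h(p)=0$. In holomorphic coordinates centred at $p$, the first order Taylor polynomial of $\omega_h$ is then a closed $(1,1)$-form. Both sides at $p$ depend only on the $1$-jet of $h$, so we may assume that $h$ is K\"ahler near $p$.

The exterior powers of $b_h$ identify the canonical structure of $h$, twisted by $N$, with $(W,\rho_h)$. This identification is the identity on $N$, and multiplies $\Lambda^{0,2}$ by a positive function. Let $C_h$ be the Levi-Civita connection of $h$ on $\Lambda^{0,2}$, transported by it. The K\"ahler formula for $h$ gives
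\[
D^h_{C_h\otimes B^2}\psi=\sqrt2\,b_h\dbar_B\psi=0 .
\]
For $s=dz_1\wedge dz_2$, the connection form of $C_h$ in the unit frame proportional to $\bar s$ is $(\dbar-\partial)\log|s|_h$, and $|s|_h=v_h^{-1/2}|s|_g$. Hence $C_g-C_h=\frac12(\dbar-\partial)\log v_h$, and
\[
D^h_A\psi=\tfrac14\rho_h\big((\dbar-\partial)\log v_h\big)\psi=\tfrac14\rho_h(d\log v_h)\psi ,
\]
because $(1,0)$-forms annihilate $\psi$ by (\ref{cliff}).
\end{proof}

\subsection{Proof of Theorem \ref{transv}}

Let $I=\F'(T_x\mc C\oplus S_J)$. Since $I$ contains $\im\ell$, by (F1) it is enough to show that a smooth pair $(\chi,\rho(i\sigma))$ which is $L^2$-orthogonal to $I$ must vanish. Here $\chi$ is a section of $W_-$ and $\sigma$ is a real self-dual form. We test this pair against four kinds of variation.

\paragraph{Conformal variations.}
For a real function $f$, formula (\ref{conf}) gives
\[
\F\big(A,\,e^{-3tf/2}\psi,\,e^{2tf}g\big)=\big(0,\ (e^{-2tf}-e^{-3tf})\,q(\psi)\big).
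\]
Differentiating at $t=0$, we find $(0,fq(\psi))\in I$. As $f$ is arbitrary, (\ref{mono}) gives $|\psi|^2\langle\sigma,\omega\rangle=0$. Hence \emph{$\sigma$ is pointwise orthogonal to $\omega$}.

\paragraph{Anti-self-dual variations of the K\"ahler form.}
Let $\eta$ be a real anti-self-dual form. For small $t$, let $h_t$ be the hermitian metric with $\omega_{h_t}=\omega+t\eta$. Since $\eta\wedge\omega=0$ and $d\omega=0$,
\[
v_{h_t}=1+O(t^2),\qquad \theta_{h_t}=t\tau+O(t^2),\qquad\text{where }\ \tau\wedge\omega=d\eta .
\]
We have $d^*\eta=*\,d\eta=*(\tau\wedge\omega)$. On $\mathbb C^2$ one has $*(dx_1\wedge\omega)=dy_1$ and $(dy_1)^{0,1}=i(dx_1)^{0,1}$, so by unitary invariance $(d^*\eta)^{0,1}=i\tau^{0,1}$. Lemma \ref{lee} and (\ref{cliff}) now give
\[
\frac{d}{dt}\Big|_{t=0}D^{h_t}_A\psi=\tfrac14\rho(\tau)\psi=-\tfrac14\rho(i\,d^*\eta)\psi .
\]
As $F_A$ has type $(1,1)$, its $h_t$-self-dual part is a function times $\omega_{h_t}$. The second component of $\F(A,\psi,h_t)$ is therefore a real function times $\rho(i\omega)$, and so is its derivative in $t$. Adding $\ell(\frac i2d^*\eta,0)$ cancels the first component, by (\ref{lin}). We conclude that
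\[
\Big(0,\ \rho\big(\tfrac i2\,d^+d^*\eta+iu\,\omega\big)\Big)\in I
\]
for some real function $u$. Since $\sigma$ is orthogonal to $\omega$, it follows that
\[
0=(d^+d^*\eta,\sigma)=(\eta,dd^*\sigma)
\]
for all anti-self-dual $\eta$. The exact form $\gamma=dd^*\sigma$ is thus self-dual, and $\|\gamma\|^2=\int_M\gamma\wedge\gamma=0$ by Stokes' theorem. Then $\|d^*\sigma\|^2=(\gamma,\sigma)=0$, that is, $d^*\sigma=0$.

\paragraph{Variations of the connection.}
Pair with $\ell(a,0)$. The contribution of $d^+a$ vanishes because $d^*\sigma=0$, so $(\rho(a)\psi,\chi)=0$ for every imaginary $1$-form $a$. At a point where $\psi\neq0$, the map $a\mapsto\rho(a)\psi$ is an isomorphism from $iT^*M$ to $W_-$. Such points are dense, so $\chi=0$.

\paragraph{Variations of the spinor.}
Pair with $\ell(0,\phi)$. As $\chi=0$, we get
\[
0=\big(\rho(i\sigma),[\psi^*\otimes\phi+\phi^*\otimes\psi]_0\big)=2\big(\rho(i\sigma)\psi,\phi\big)
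\]
for all $\phi$, so $\rho(i\sigma)\psi=0$. Applying $\rho(i\sigma)$ once more gives $|\sigma|^2\psi=0$, and hence $\sigma=0$. This proves Theorem \ref{transv}, and with it the Main Theorem. \hfill$\Box$

\begin{remark}
The conclusion of the first step is the identity $\langle F_A^+,\sigma\rangle=0$ of \cite[Lemma 4.4.1]{Scala}, obtained there by taking a trace in the adjoint equations. The second step replaces the treatment of hermitian perturbations in \cite[\S\S5.2--5.4]{Scala}. The last two steps are of the kind familiar from perturbation by self-dual forms \cite{KM}. Like Scala's, our argument needs $g$ to be K\"ahler, and it does not settle the question for arbitrary metrics.
\end{remark}

\end{document}
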